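\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Self-injective Jacobian algebras from Postnikov diagrams of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pasquali proved that the Jacobian algebra of a $(k,n)$-Postnikov diagram is self-injective exactly when the diagram has a certain rotational symmetry. We characterise self-injectivity for Postnikov diagrams with an arbitrary strand permutation, and more generally for all planar quivers with potential whose strands are simple arcs. The condition is a rotational symmetry together with a description of the strand permutation by two noncrossing partitions, and the rotation is a Nakayama automorphism. We determine which rotation angles and numbers of vertices occur. They are governed by the weights of quasi-homogeneous plane curve singularities, and many of them cannot be obtained from $(k,n)$-diagrams.
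\end{abstract}

\section*{Introduction}

A quiver with potential is called self-injective if its Jacobian algebra is finite dimensional and self-injective. Herschend and Iyama \cite{HI11} showed that all 2-representation finite algebras are obtained by cutting such quivers. They found three planar families (polygons, triangles and square grids) and asked whether every planar example is a mutation of one of these.

Pasquali \cite{Pas17} gave a negative answer using Postnikov diagrams \cite{Pos06}. The interior regions of a Postnikov diagram $D$ are the vertices of a planar quiver with potential $(\underline Q,\underline W)$. The main theorem of \cite{Pas17} concerns the uniform case, in which the strand starting at $i$ ends at $i+k$. It says that $(\underline Q,\underline W)$ is self-injective if and only if $D$ is invariant under rotation by $2\pi k/n$. The pairs $(k,n)$ for which such a diagram exists were found in \cite{PTZ18}. The proof in \cite{Pas17} relies on the fact that the Serre functor of the Grassmannian cluster category is a rotation. Dimer algebras of non-uniform diagrams have since been studied in depth \cite{Pre22,CKP24,BS23}, but we know of no criterion for self-injectivity in that generality. The uniform case already misses every second triangle of Herschend and Iyama.

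Our main result (Theorem~\ref{thm:main}) removes the assumption on the strand permutation. It also removes the axiom of Postnikov diagrams which forbids two strands to cross twice in the same order, since this axiom turns out to be a consequence of self-injectivity. We only assume that the strands of a connected planar quiver with potential are simple arcs. We show that it is self-injective if and only if its strands form a Postnikov diagram, it is invariant under a rotation, and its strand permutation is encoded by a pair of noncrossing partitions as in Definition~\ref{def:sym}. The rotation is then a Nakayama automorphism, and we give an explicit basis of the algebra.

We also determine the numerical invariants of these algebras (Theorem~\ref{thm:types}). Each has a type $(w_1,w_2;d)$, where the Nakayama automorphism is a rotation by $2\pi w_1/(w_1+w_2)$ and the number of vertices is $(d-w_1)(d-w_2)/w_1w_2$. The types that occur are the weights and degrees $d>w_1+w_2$ of quasi-homogeneous isolated plane curve singularities, subject to one congruence. Uniform diagrams only give types with $w_1w_2\mid d$, and for these the congruence is that of \cite{PTZ18}.

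One might hope that every self-injective planar quiver with potential comes from a Postnikov diagram. This is false: Example~\ref{ex:closed} has a closed strand. We do not classify the examples with closed or self-crossing strands, so the problem of Herschend and Iyama remains open for those.

Our arguments work directly with paths and do not use cluster categories. The structure theory of dimer algebras in Theorem~\ref{thm:thin} is taken from \cite{BKM16,Pre22,CKP24}. The identities along strands in Section~\ref{sec:planar} are standard (see \cite{Boc12}), and the device of a minimal bigon goes back to \cite{Pos06,Thu04}. In Section~\ref{sec:types} we adapt the fixed point argument of \cite{PTZ18} and the symmetric bridge decompositions of Fraser \cite{Fra20}.

The article is organised as follows. Sections~\ref{sec:notation} and~\ref{sec:planar} fix notation for planar quivers with potential and their strands. Section~\ref{sec:post} collects what we need about Postnikov diagrams. In Section~\ref{sec:sym} we define symmetric diagrams and show that they are self-injective, and in Section~\ref{sec:main} we prove the converse. Section~\ref{sec:types} classifies the types, and Section~\ref{sec:ex} contains examples.

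\section{Notation and conventions}\label{sec:notation}

We work over $\C$, and all path algebras are completed. An arrow $a$ goes from $s(a)$ to $t(a)$, and $ab$ means first $a$ and then $b$. The trivial path at $x$ is $e_x$. The Nakayama permutation $\sigma$ of a self-injective algebra $\Lambda$ is defined by requiring the socle of $e_x\Lambda$ to be the simple module at $\sigma x$.

A partition of $\Z/k\Z$ is \emph{noncrossing} if there are no four distinct cyclically ordered elements such that the first and third lie in one block and the second and fourth in another.

\section{Planar quivers with potential}\label{sec:planar}

\begin{defin}[cf.~{\cite[\S9]{HI11}}]
A \emph{planar quiver with potential} is a finite quiver $Q$ without loops and 2-cycles, embedded in the plane so that the boundary of every bounded face is an oriented cycle. Its potential $W$ is the sum of the counterclockwise faces minus the sum of the clockwise ones. The \emph{canvas} is the union of $Q$ and its bounded faces. We call $Q$ a \emph{dimer model} if the canvas is a closed disk.
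\end{defin}

From now on ``face'' means bounded face. An arrow is \emph{interior} if it lies in two faces, and a \emph{boundary arrow} if it lies in one. Let $ap_a^+$ and $ap_a^-$ be the counterclockwise and the clockwise face containing $a$, when they exist. Replacing a subpath $p_a^\pm$ of a path by $p_a^\mp$, for $a$ interior, is called a \emph{move}. The \emph{dimer algebra} $A$ is defined by the relations $p_a^+=p_a^-$ for $a$ interior, and we write $p_a$ for whichever of $p_a^\pm$ exists. The Jacobian algebra $\Lambda$ of $(Q,W)$ is the quotient of $A$ by the further relations $p_a=0$ for all boundary arrows $a$.

All these relations are paths or differences of paths. Hence a path is zero in $\Lambda$ exactly when moves turn it into arbitrarily long paths, or into a path containing $p_a$ for a boundary arrow $a$. Two nonzero paths are equal exactly when they are related by moves, and distinct nonzero paths are linearly independent.

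In a dimer model all faces at a vertex $x$, read as cycles at $x$, are equal in $A$. The sum of these elements over all $x$ is a central element $u$. If $x$ is a boundary vertex, then $ue_x=0$ in $\Lambda$.

\begin{defin}
A \emph{strand} is a maximal sequence of arrows $a_1,a_2,\dots$ such that $a_ia_{i+1}$ is part of a face $F_i$, and the $F_i$ are alternately clockwise and counterclockwise. A strand is \emph{simple} if it is not closed (that is, periodic) and its arrows are distinct. A dimer model is \emph{consistent} if its strands are simple and no two strands pass through two common arrows in the same order.
\end{defin}

We draw a strand as a curve through the midpoints of its arrows, cutting off the corner $t(a_i)$ of $F_i$. Two such curves cross at each interior arrow $a$, one having $s(a)$ on its left and the other having it on its right. At each boundary arrow one strand starts and one ends.

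Let $a_1,\dots,a_m$ be a strand which is not closed, and write $F_i=a_ia_{i+1}q_i$. For $j\equiv i \pmod 2$ put $q_{j,i}=q_jq_{j-2}\cdots q_i$, which is understood to be trivial if $j=i-2$. The relations $a_{i+1}q_i=p_{a_i}=q_{i-1}a_{i-1}$ give
\begin{equation}\label{eq:ladder}
a_{j+1}\,q_{j,i}=q_{j-1,i-1}\,a_{i-1}\qquad (i\geq 2)
\end{equation}
in $A$. Since $a_1$ and $a_m$ are boundary arrows, it follows that in $\Lambda$
\begin{equation}\label{eq:zero}
a_{j+1}\,q_{j,1}=0\quad (j\geq1\text{ odd}),\qquad\qquad q_{m-1,i}\,a_i=0\quad (i<m,\ i\not\equiv m \bmod 2).
\end{equation}
The number $m$ is even exactly when $F_1$ and $F_{m-1}$ have the same orientation. In that case we call $q_{m-1,1}$ the \emph{border} of the strand. It is a path from $t(a_m)$ to $s(a_1)$ which contains an endpoint of every $a_i$.

\section{Postnikov diagrams}\label{sec:post}

Consistent dimer models are the same thing as connected Postnikov diagrams with an arbitrary strand permutation \cite[\S2]{CKP24}. In this section and the next, $Q$ is a consistent dimer model. Here we also allow faces of length two, which will be useful in Section~\ref{sec:types}.

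\begin{thm}\label{thm:thin}
Let $e\in A$ be the sum of the idempotents at the boundary vertices.
\begin{enumerate}
\item For all vertices $x,y$ there is a path $\pi_{xy}$ which freely generates $e_xAe_y$ over $\C[[u]]$. Every path from $x$ to $y$ equals $u^m\pi_{xy}$ for a unique $m\geq0$. It is called \emph{minimal} if $m=0$.
\item Let $a\colon v\to v'$ be a boundary arrow. Then $a\pi_{v'y}$ is minimal if and only if $y$ and $v'$ lie on the same side of the strand ending at $a$. Dually, $\pi_{yv}a$ is minimal if and only if $y$ and $v$ lie on the same side of the strand starting at $a$.
\item Every $eAe$-linear endomorphism of $eA$ is right multiplication by an element of $A$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Corollary 9.4]{BKM16} in the uniform case; see \cite[\S2]{CKP24} for the general case. Part (2) is the restriction to boundary arrows of the description of the projective modules by Muller--Speyer matchings (\cite[Theorem 2]{CKP24}, see also \cite[Theorem 5.21]{Pre23}), applied to $Q$ and to its opposite. Part (3) is contained in \cite[Theorem 4.5]{Pre22}.

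Fix a vertex $o$ and let $P=\{u^m\pi_{ox}\mid m\in\Z,\ x\in Q_0\}\subseteq A[u^{-1}]$. We call $u^m\pi_{ox}$ a \emph{lift} of $x$, and we apply the words ``boundary'', ``side'' and so on to lifts as we do to vertices. For $x,y\in P$ write $x\leq y$ if $y=xp$ for a path $p$. This is a partial order, and $p$ is unique as an element of $A$. We denote its image in $\Lambda$ by $[x,y]$. An automorphism of $Q$ which permutes the faces lifts to an automorphism of $P$, uniquely up to a power of $u$.

For $v\in P$ let $h_v(y)=\max\{m\mid u^mv\leq y\}$. This function rises by $0$ or $1$ along an arrow, and by $1$ around a face. In particular a path on which it is constant is minimal.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $v\leq y$ implies $v\leq y'$ for all boundary elements $v\in P$, then $y\leq y'$.
\item For any strand, the paths $q_{j,i}$ are minimal and contain no arrow of that strand.
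\end{enumerate}
\end{lemma}

\begin{proof}
(1) Sending the path from $v$ to $y$ to the path from $v$ to $y'$ defines an $eAe$-linear map between summands of $eA$. By Theorem~\ref{thm:thin}(3) it is multiplication by an element of $A$, which must be a path from $y$ to $y'$.

(2) Let $v$ be a lift of $s(a_m)$ and let $v'=va_m$. By Theorem~\ref{thm:thin}(2), $h_v-h_{v'}$ is the indicator function of one side of the strand. So each $a_i$ raises exactly one of $h_v,h_{v'}$, and $a_{i+1}$ raises the other. Both functions are therefore constant on $q_i$.
\end{proof}

Label the boundary vertices clockwise by $\Z/n\Z$, and let $\beta_j$ be the boundary arrow between $j$ and $j+1$. It is \emph{clockwise} if it starts at $j$, and \emph{counterclockwise} otherwise. Let $z_j$ be the strand ending at $\beta_j$. It starts at $\beta_{f(j)}$ for a bijection $f\colon\Z\to\Z$ with $j<f(j)<j+n$.

A vertex is \emph{under} $z_j$ if it lies on the same side as the boundary vertices $j+1,\dots,f(j)$. The \emph{pocket} of $z_j$ is the set of vertices on the same side as $s(\beta_j)$. Thus it consists of the vertices under $z_j$ if $\beta_j$ is counterclockwise, and of the other vertices if $\beta_j$ is clockwise. If $z_j$ has a border, the border lies outside the pocket by Lemma~\ref{lem:basic}(2), and every path entering or leaving the pocket meets it.

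Let $\gamma_j$ be whichever of $\beta_j$ and $p_{\beta_j}$ goes from $j$ to $j+1$. Theorem~\ref{thm:thin}(2) says that
\begin{equation}\label{eq:under}
\gamma_j\,\pi_{j+1,y}=\begin{cases}\pi_{jy}&\text{if $y$ is under $z_j$,}\\ u\,\pi_{jy}&\text{otherwise.}\end{cases}
\end{equation}
It also says that $\pi_{t(\beta_j),y}$ can be written to begin with $p_{\beta_j}$ if and only if $y$ is in the pocket of $z_j$. In particular,
\begin{equation}\label{eq:pocket}
\text{every path from $t(\beta_j)$ to the pocket of $z_j$ is zero in $\Lambda$.}
\end{equation}
Iterating \eqref{eq:under}, we get for $i\leq l\leq i+n$
\begin{equation}\label{eq:nu}
\gamma_i\cdots\gamma_{l-1}=u^{\nu(i,l)}\pi_{il},\qquad\text{where }\nu(i,l)=\#\{j\mid i\leq j,\ f(j)<l\}.
\end{equation}

\begin{lemma}\label{lem:nested}
If $i<j$ and $f(j)<f(i)$, then every vertex under $z_j$ is under $z_i$.
\end{lemma}

\begin{proof}
It suffices to show that the strands do not cross. Otherwise let $c$ be the first crossing along $z_j$. By consistency it is the last one along $z_i$. The part of $z_j$ before $c$ cuts the region under $z_i$ in two, and $\beta_j$ lies in the piece bounded by the part of $z_i$ after $c$. The strand $z_j$ cannot return to this piece, a contradiction.
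\end{proof}

\section{Symmetric diagrams}\label{sec:sym}

Define maps $\lambda,\mu\colon\Z\to\Z$ by
\[
\lambda(j)=\begin{cases}j+1&\text{if $\beta_j$ is clockwise,}\\ f(j)+1&\text{otherwise,}\end{cases}
\qquad
\mu(j+1)=\begin{cases}j&\text{if $\beta_j$ is counterclockwise,}\\ f(j)-n&\text{otherwise.}\end{cases}
\]

\begin{defin}\label{def:sym}
Let $0<k<n$. A consistent dimer model is \emph{$k$-symmetric} if the following hold.
\begin{enumerate}
\item[(S1)] It has an automorphism $\rho$ which permutes the faces and acts on the boundary by $j\mapsto j+k$.
\item[(S2)] For every $j$, the arrows $\beta_j$ and $\beta_{f(j)}$ have the same orientation. (Hence $\lambda$ and $\mu$ are bijections.)
\item[(S3)] The orbits of $\lambda$ are the preimages of the blocks of a noncrossing partition of $\Z/k\Z$, and the orbits of $\mu$ are the preimages of the blocks of a noncrossing partition of $\Z/(n-k)\Z$.
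\end{enumerate}
\end{defin}

Reflecting the plane exchanges $k$ with $n-k$ and $\lambda$ with $\mu$, and does not affect pockets. We refer to this as mirror symmetry.

For the rest of this section $Q$ is $k$-symmetric. We give $z_j$ the orientation of $\beta_j$. By (S3),
\begin{equation}\label{eq:short}
f(j)<j+k\ \text{ if $z_j$ is counterclockwise},\qquad f(j)>j+k\ \text{ if $z_j$ is clockwise}.
\end{equation}

\begin{lemma}\label{lem:lift}
There is a lift of $\rho$ to $P$, again denoted by $\rho$, such that $\rho v=v\pi_{i,i+k}$ for every lift $v$ of every boundary vertex $i$. If $x\leq y\leq\rho x$, then $[x,y]\neq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:short}, passing from $\nu(i,i+k)$ to $\nu(i+1,i+k+1)$ loses one strand if $\beta_i$ is counterclockwise, and gains one if $\beta_{i+k}$ is. So this number is independent of $i$, and \eqref{eq:nu} gives $\gamma_i\pi_{i+1,i+k+1}=\pi_{i,i+k}\gamma_{i+k}$. Hence the lift which has the required property at one boundary vertex has it at all of them.

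If $[x,y]=0$, then $x\leq v$ and $vp_{\beta_j}\leq y$ for some $j$ and some lift $v$ of $t(\beta_j)$. If moreover $y\leq\rho x$, then $vp_{\beta_j}\leq\rho v$, so $t(\beta_j)+k$ is in the pocket of $z_j$. This contradicts \eqref{eq:short}.
\end{proof}

By (S2) every strand has a border. Let $i=j_0<j_1<\dots<j_r=i+k$ be consecutive elements of a $\lambda$-orbit. We go from $j_l$ to $j_{l+1}$ along $\beta_{j_l}$ if this arrow is clockwise, and along the border of $z_{j_l}$ otherwise. This defines a path $L_i$ from $i$ to $i+k$, and we call the strands used in it the \emph{strands of $L_i$}. In the same way $\mu$ defines a path $R_i$ from $i$ to $i+k-n$.

Let $\cL_i$ be the union of the pockets of the counterclockwise strands $z_j$ with $i\leq j$ and $f(j)<i+k$. Its mirror image $\cR_i$ is the union of the pockets of the clockwise strands $z_j$ with $j<i$ and $f(j)\geq i+k$. By Lemma~\ref{lem:nested}, $\cL_i\cap\cR_i=\varnothing$.

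\begin{lemma}\label{lem:LR}
\begin{enumerate}
\item The paths $L_i$ and $R_i$ are minimal, and $\cL_i$ is the union of the pockets of the strands of $L_i$.
\item Every vertex outside $\cL_i\cup\cR_i$ lies on a minimal path from $i$ to $i+k$.
\item Let $j<j'<j+k$ lie in one $\lambda$-orbit, with $z_j$ and $z_{j'}$ counterclockwise. Then every path from the pocket of $z_j$ to the pocket of $z_{j'}$ is zero in $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A strand $z_j$ counted by $\nu(i,i+k)$ is counterclockwise by \eqref{eq:short}, and $i\leq j<\lambda(j)\leq i+k$. As the partition is noncrossing, $j_l\leq j<\lambda(j)\leq j_{l+1}$ for some $l$. So $\nu(i,i+k)=\sum_l\nu(j_l,j_{l+1})$. The pieces of $L_i$ are minimal, so $L_i$ is minimal by \eqref{eq:nu}. The claim about $\cL_i$ follows from Lemma~\ref{lem:nested}, and the claim about $R_i$ from mirror symmetry.

(2) By (1), $L_i$ and $R_i$ are related by a sequence of moves. Suppose that $x\notin\cL_i\cup\cR_i$ lies on none of the paths in this sequence. Then $x$ is not a boundary vertex, and the moves do not change winding numbers around $x$. So the loop $L_iR_i^{-1}$ has winding number $0$ around $x$.

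On the other hand, the border of a counterclockwise strand $z_j$ and the boundary arc from $j$ to $\lambda(j)$ together bound the union of the faces meeting the pocket. All vertices of these faces lie in the pocket or on the border. The same holds for clockwise strands. Therefore $L_iR_i^{-1}$ has the same winding number around $x$ as the boundary of the disk, a contradiction.

(3) Both strands are strands of $L_j$. A path from $j$ to the pocket of $z_{j'}$ meets the border of $z_{j'}$. Up to that point it equals a power of $u$ times an initial part of $L_j$ passing through $j'$. So it is zero by \eqref{eq:pocket}. Since $L_j\neq0$ by Lemma~\ref{lem:lift}, the path $L_j$ avoids the pocket of $z_{j'}$.

At a crossing of $z_j$ and $z_{j'}$, one endpoint of the arrow would lie on the border of $z_j$ and in the pocket of $z_{j'}$. Hence the strands do not cross, and their pockets are disjoint. A path as in the statement therefore meets first the border of $z_j$ and later the border of $z_{j'}$. Between these points it equals a power of $u$ times a part of $L_j$ passing through $j'$, so it is zero by \eqref{eq:pocket}.
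\end{proof}

\begin{prop}\label{prop:suff}
For $x\leq y$ in $P$ we have $[x,y]\neq0$ if and only if $y\leq\rho x$. The algebra $\Lambda$ is finite dimensional and self-injective, and $\rho$ is a Nakayama automorphism.
\end{prop}

\begin{proof}
One implication is in Lemma~\ref{lem:lift}. For the other, suppose that $[x,y]\neq0$ and $y\not\leq\rho x$, and choose such a pair joined by a path of least length. Call $i\in\Z$ \emph{bad} if it has a lift $v$ with $v\not\leq x$ and $\rho v\leq y$. By Lemma~\ref{lem:basic}(1) some $i$ is bad. Fix such $i$ and $v$.

If $x\notin\cL_i\cup\cR_i$, then $v\leq u^mx\leq\rho v$ for some $m$ by Lemma~\ref{lem:LR}(2), and $m\geq1$. Then $x\leq u^{-1}\rho v\leq\rho v\leq y$. This is impossible because $u$ vanishes at boundary vertices. By mirror symmetry we may therefore assume that $x\in\cL_i$, and so $x\notin\cR_i$.

We claim that $i-1$ is bad and that $x\in\cL_{i-1}$. Define $v^-$ by $v=v^-\gamma_{i-1}$, so that $v^-\leq v\leq uv^-$. By \eqref{eq:under}, each of the following conditions makes $i-1$ bad:
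\begin{enumerate}
\item[(a)] $x$ is under $z_{i-1}$, for then $v^-\not\leq x$ and $\rho v^-\leq y$;
\item[(b)] $y$ is not under $z_{i+k-1}$, for then $uv^-\not\leq x$ and $u\rho v^-\leq y$.
\end{enumerate}

Suppose first that $\beta_{i-1}$ is clockwise. Then so is $\beta_{i+k-1}$, and $\cL_{i-1}=\cL_i$. The pocket of $z_{i-1}$ is contained in $\cR_i$, so (a) holds.

Suppose now that $\beta_{i-1}$ is counterclockwise. Then $\cR_{i-1}=\cR_i$. If $x\notin\cL_{i-1}$, then $v^-\leq u^mx\leq\rho v^-$ for some $m$, and $m\geq0$ because $v\not\leq x$. So $x\leq\rho v^-\leq\rho v\leq y$. This is impossible, since $\gamma_{i+k-1}=p_{\beta_{i+k-1}}$ is zero in $\Lambda$. Hence $x$ lies in the pocket of a strand $z_j$ of $L_{i-1}$. If $j=i-1$, then (a) holds. Otherwise (b) holds by Lemma~\ref{lem:LR}(3) with $j'=i+k-1$. The claim is proved.

By induction every boundary vertex is bad, so $u\rho x\leq y$ by Lemma~\ref{lem:basic}(1). If $y\neq x$, our choice of $y$ gives an arrow $a$ with $y=y'a$ and $y'\leq\rho x$. Then $y\leq uy'\leq u\rho x\leq y$, so $a$ is a loop, which is absurd. If $y=x$, then $u^N\rho^Nx\leq x$ for all $N\geq1$. This is also absurd: if $N$ is the order of $\rho$ on $Q$, then $\rho^N$ is a positive power of $u$, because $v<\rho v$ on the boundary.

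Thus the paths $[x,y]$ with $x\leq y\leq\rho x$ form a finite basis of $\Lambda$. Let $\phi$ be the linear form which is $1$ on the paths $[x,\rho x]$ and $0$ on the other basis elements. The form $\phi(pp')$ pairs $[x,y]$ with $[y,\rho x]$ and with no other basis element. So it is nondegenerate, and it satisfies $\phi(pp')=\phi(p'\rho(p))$.
\end{proof}

\section{Self-injective planar quivers with potential}\label{sec:main}

Until Theorem~\ref{thm:main}, let $(Q,W)$ be a connected self-injective planar quiver with potential which has at least one arrow, and assume that its strands are simple. All faces now have length at least three. Equalities of paths are taken in $\Lambda$ unless stated otherwise.

The socle of $e_x\Lambda$ is simple and contains every nonzero path that cannot be extended. So it is spanned by a path $\omega_x$, and every nonzero path starting at $x$ can be extended to $\omega_x$. Dually, every nonzero path ending at $\sigma x$ can be extended backwards to $\omega_x$. The coefficient of $\omega_x$ in a product defines a perfect pairing between $e_x\Lambda$ and $\Lambda e_{\sigma x}$.

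Write $\partial_{(a,b)}W=\sum\pm q$, where the sum is over the faces of the form $abq$. By the exactness of the complex in \cite[Theorem 3.7]{HI11}, for an arrow $b$ and $r\in\Lambda e_{t(b)}$ we have
\begin{equation}\label{eq:exact}
r\,\partial_{(a,b)}W=0\text{ for all arrows $a$ ending at $s(b)$}\quad\Longrightarrow\quad r\in\Lambda b.
\end{equation}

\begin{lemma}\label{lem:disk}
The canvas is a disk.
\end{lemma}

\begin{proof}
Every arrow lies in a face by \cite[Proposition 3.8]{HI11}. The path $\omega_x$ can be written to begin with any arrow leaving $x$, and a move changes the first arrow only across two adjacent faces. So the faces at $x$ form a single fan. The canvas is thus a compact simply connected planar surface.
\end{proof}

\begin{lemma}\label{lem:tile}
No path $p_b^\pm$ is a subpath of a face of the opposite orientation. In particular $p_a\neq0$ for every interior arrow $a$.
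\end{lemma}

\begin{proof}
We first show that no arrow $c\colon v\to v'$ joins two interior vertices of valency two. Suppose that it does, and let $c'$ be the arrow leaving $v'$. The element $\xi=\partial_{(c,c')}W$ is nonzero by \eqref{eq:exact}, and $\xi c=\partial_{c'}W=0$. Since $c$ is the only arrow leaving $v$, the element $\xi$ lies in the socle, so $\sigma t(c')=v$. The permutation $\sigma$ is induced by an automorphism of $\Lambda$, so it preserves valencies. Thus $t(c')$ has valency two, and it is interior because $c'$ is. Repeating the argument, we find two faces which share all their arrows. This is impossible in a disk.

Now suppose that $p_b^\pm=c_1\cdots c_l$ is a subpath of a face of the opposite orientation. The vertices $t(c_1),\dots,t(c_{l-1})$ are interior of valency two, so $l=2$. But then a strand passes through $b,c_1,c_2,b$, and it is not simple.

It follows that moves relate $p_a^+$ and $p_a^-$ to no other path, and that neither contains $p_b$ for a boundary arrow $b$.
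\end{proof}

\begin{lemma}\label{lem:cancel}
Let $r,r'$ be paths starting at a boundary vertex $x$, and let $p,p'$ be paths. If $rp=rp'\neq0$, then $p=p'$. If $rp=r'p\neq0$, then $r=r'$.
\end{lemma}

\begin{proof}
Call a path $p$ \emph{visible} if $rp\neq0$ for some path $r$ starting at a boundary vertex. For the first claim it suffices to show that if $b$ is an arrow, $bp$ is visible and $bp=bp'$, then $p=p'$. We use induction on the greatest length of a path equal to $bp$.

Consider a sequence of moves from $bp$ to $bp'$. A move involving the first arrow replaces some $p_a^\pm\delta$ by $p_a^\mp\delta$, where $a$ is an interior arrow ending at $s(b)$. So the first arrow performs a closed walk on the graph whose vertices are the arrows leaving $s(b)$ and whose edges are the interior arrows entering it. This graph is a line if $s(b)$ is on the boundary. Otherwise it is a cycle, but then the walk cannot use the last arrow $a$ of a path $r$ which makes $bp$ visible, since $rp_a$ is a multiple of $u$ and hence zero.

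In both cases the walk takes place in a tree. If it is not constant it backtracks, so the sequence contains a portion
\[
p_a^\pm\delta,\quad p_a^\mp\delta,\quad\dots,\quad p_a^\mp\delta',\quad p_a^\pm\delta'
\]
in which only the first and last moves involve the first arrow. Removing the first arrow of $p_a^\mp$, and then cancelling its other arrows by induction, we get $\delta=\delta'$. So this portion can be replaced by moves inside $\delta$. Eventually no move involves the first arrow, and $p=p'$.

In the bases of paths, the pairing between $e_x\Lambda$ and $\Lambda e_{\sigma x}$ has an invertible matrix with entries $0$ and $1$. By the first claim each row contains at most one $1$, so it is a permutation matrix. The second claim follows by extending $rp=r'p$ to $\omega_x$.
\end{proof}

\begin{lemma}\label{lem:border}
Every strand has an even number of arrows, and its border is nonzero.
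\end{lemma}

\begin{proof}
Let $a_1,\dots,a_m$ be the strand and let $x=t(a_m)$. Put $r_i=q_{m-1,i}$ for $i\not\equiv m\pmod2$. We show by descending induction that
\[
r_i\notin\Lambda a_{i-1}\qquad\text{for }2\leq i\leq m+1.
\]
This is clear for the trivial path $r_{m+1}$, so assume it for some $i$.

The arrow $a_{i-1}$ lies in $F_{i-1}$ (if $i\leq m$) and in $F_{i-2}$ (if $i\geq3$). The contribution of $F_{i-1}$ to $\partial_{(a,a_{i-1})}W$ begins with $a_i$, and $r_ia_i=0$ by \eqref{eq:zero}. The contribution of $F_{i-2}$ is $\pm q_{i-2}$. So \eqref{eq:exact} forces $i\geq3$ and $r_{i-2}=r_iq_{i-2}\neq0$. Once the induction is complete, this proves both assertions.

Put $j=i-2$ and suppose that $j\geq2$, so that $a_j$ is interior. We have $r_j\notin\Lambda p_{a_j}$. Indeed, $p_{a_j}=a_{j+1}q_j$, so otherwise Lemma~\ref{lem:cancel} would give $r_i\in\Lambda a_{i-1}$.

Suppose that $r_j\in\Lambda a_{j-1}$. The two neighbours of $a_j$ at the vertex $y=s(a_j)$ are the last arrow of $r_j$ and $a_{j-1}$. So moves carry the last arrow of $r_j$ from one of these to the other, without passing across $a_j$. They must then pass across every other arrow $a$ leaving $y$. This means that $r_j\in\Lambda p_a$, and hence $r_ja\in ue_x\Lambda=0$. Also $r_ja_j=0$ by \eqref{eq:zero}. Therefore $r_j=\omega_x$ and $y=\sigma x$. But $p_{a_j}$ is a nonzero path ending at $y$ by Lemma~\ref{lem:tile}, so $\omega_x\in\Lambda p_{a_j}$. This contradiction completes the induction.
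\end{proof}

\begin{prop}\label{prop:cons}
The dimer model $Q$ is consistent.
\end{prop}

\begin{proof}
Suppose that two strands $z,z'$ both pass through an arrow $c$ and later through an arrow $b$. Taking $b$ as early as possible on $z$, we may assume that the two segments from $c$ to $b$ meet only at their ends. We call the disk $D$ which they bound a \emph{lens}, and we choose a lens which is minimal under inclusion.

The arrows $b$ and $c$ are interior, since only one strand arrives at a boundary arrow and only one leaves it. If $z$ or $z'$ entered $D$ immediately after $b$, it would have to leave through the other segment, and it would cut off a smaller lens. The same applies before $c$. Hence $s(b)$ and $t(c)$ lie in $D$, while $t(b)$ and $s(c)$ do not. We call the vertices in $D$ \emph{inner}.

Write $c=a_i$ and $b=a_j$ on $z$, and use primes for the corresponding notation on $z'$. Then $j-i$ is odd. Put
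\[
O=q_{j-1,i}\colon t(b)\to s(c),\qquad I=q_{j-2,i+1}\colon s(b)\to t(c),
\]
and define $O'$ and $I'$ in the same way.

\emph{Step 1: we have $I=I'$ and $Oc=O'c$.} Take the faces of $Q$ whose centres lie in $D$. For each $l=i,i+2,\dots,j-1$ attach a copy of $F_l$ along $a_l$ and $a_{l+1}$, and do the same for $z'$, but leave the two copies $c_1,c_2$ of $c$ unglued. The result is a dimer model $Y$ whose boundary consists of the paths $Oc_1$ and $O'c_2$. Its vertices are the inner vertices and those of $O$ and $O'$. It maps to $Q$, taking faces to faces and moves to moves. At inner vertices this map is bijective on arrows, except that $c$ is doubled.

The strands of $Y$ map into strands of $Q$, so they are simple. A strand of $Y$ which leaves $D$ ends at the next arrow. So two strands of $Y$ passing through two arrows in the same order would give a lens inside $D$ without a corner at $c$. By minimality, $Y$ is consistent.

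Let $A_Y$ be its dimer algebra and let $o=t(c)$. By Lemma~\ref{lem:basic}(2) the paths $O,O',I,I'$ are minimal in $Y$, so $I=I'$. By Theorem~\ref{thm:thin}(2), the path $\pi_{yo}$ of $Y$ can be written to end with $c_1$ exactly when $y$ lies on $O$, and with $c_2$ exactly when $y$ lies on $O'$. In particular $Oc_1=O'c_2$ in $A_Y$.

\emph{Step 2: if $\delta\in\Lambda e_{s(c)}$ and $\delta c=0$, then $\delta\in\Lambda\xi$, where $\xi=O-O'$.} Let $M=\Lambda e_{s(c)}/\Lambda\xi$, and let $E$ be the direct sum of $M$ and a vector space with one basis element $n_y$ for each inner vertex $y$.

To each path $p$ of $Y$ ending at $o$ we assign $\varepsilon(p)\in E$. If $p$ is the minimal path from an inner vertex $y$, put $\varepsilon(p)=n_y$. Otherwise $p=p_1c_1$ or $p=p_2c_2$ in $A_Y$, and we let $\varepsilon(p)$ be the class of $p_1$ or of $p_2$ in $M$. If both are possible, there are two cases. Either $p=Oc_1$, and then $p_1-p_2=\xi$. Or $p=p_0u$ for a path $p_0$, and then $p_1$ and $p_2$ both map to $p_0p_c$ in $\Lambda$. So $\varepsilon$ is well defined, and it depends only on the class of $p$ in $A_Y$.

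Let an arrow $a$ ending at an inner vertex $y$ act by $a\,n_y=\varepsilon(a\pi_{yo})$. Then $\varepsilon(ap)=a\,\varepsilon(p)$ for all arrows $a$ of $Y$, and long paths act on $E$ as zero. Every defining relation of $\Lambda$ which ends at an inner vertex is a relation of $A_Y$. Hence $E$ is a left $\Lambda$-module. Since $c\,n_o$ is the class of $e_{s(c)}$ in $M$, the claim follows.

\emph{Step 3: the contradiction.} Suppose that $i$ is even. Then the border of $z$ contains $q_j\,I\,q_{i-1,1}$. Since $F_j=F'_{j'-1}$, the path $q_j$ ends with $a'_{j'-1}$. By Step 1 and \eqref{eq:ladder} we have $a'_{j'-1}I=a'_{j'-1}I'\in\Lambda c$, while $c\,q_{i-1,1}=0$ by \eqref{eq:zero}. This contradicts Lemma~\ref{lem:border}.

So $i$ is odd, and $Oq_{i-2,1}\neq0$ because it is part of the border of $z$. Since $F'_{i'}=F_{i-1}$, the path $O'$ ends with $a_{i-1}$, so $O'q_{i-2,1}=0$ by \eqref{eq:zero}. Extending $q_{i-2,1}$, we get a path $p$ with
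\[
Op=\omega_{t(b)},\qquad O'p=0.
\]
Exchanging $z$ and $z'$ gives a path $p'$ with $O'p'=\omega_{t(b)}$ and $Op'=0$.

Thus $\xi(p+p')=0$. By Step 2, $c\mapsto p+p'$ defines a homomorphism $\Lambda c\to\Lambda$. As $\Lambda$ is injective, $p+p'\in c\Lambda$. Now $p$ and $p'$ are distinct nonzero paths and $c\Lambda$ is spanned by paths, so $p\in c\Lambda$. Then $Op=O'p$ by Step 1, a contradiction.
\end{proof}

\begin{prop}\label{prop:nec}
The dimer model $Q$ is $k$-symmetric for some $k$.
\end{prop}

\begin{proof}
We can now use Section~\ref{sec:post}. Lift $\sigma$ to a bijection of $P$ by $\sigma x=x\omega_x$. By the properties of $\omega_x$, we have $x\leq y$ and $[x,y]\neq0$ if and only if $y\leq\sigma x$ and $[y,\sigma x]\neq0$. Applying this twice, we see that $\sigma$ and $\sigma^{-1}$ preserve the set of such pairs. Arrows are nonzero, so $\sigma$ is an automorphism of $P$, and it commutes with $u$.

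No move applies to an arrow, so the arrows correspond to the covering relations of $P$. By Lemma~\ref{lem:tile}, moves turn faces into faces, so the faces correspond to the maximal chains from $x$ to $ux$. Hence $\sigma$ induces an automorphism of $Q$ which permutes the faces. It fixes no boundary vertex $x$, since $\omega_x$ would then be a multiple of $ue_x=0$. It cannot reverse a boundary arrow either. So it acts on the boundary by $j\mapsto j+k$ with $0<k<n$. This is (S1), and we have $\omega_j=\pi_{j,j+k}$.

Condition (S2) holds by Lemma~\ref{lem:border}. By (S1), $\lambda$ commutes with adding $k$. Since $\omega_j\neq0$, we get $\lambda(j)\leq j+k$ from \eqref{eq:pocket}. The path $\pi_{j,\lambda(j)}$ is an arrow or a border, so it is nonzero and extends to $\omega_j$. By \eqref{eq:nu} this means that $\nu(j,j+k)=\nu(j,\lambda(j))+\nu(\lambda(j),j+k)$. Consequently
\begin{equation}\label{eq:nc}
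\text{there are no $j,l$ with }\ j<l<\lambda(j)<\lambda(l)\leq j+k,
\end{equation}
because $\beta_l$ would be counterclockwise and $z_l$ would be counted only on the left hand side.

Let $T\neq T'$ be orbits of $\lambda$. Suppose that $j\in T$, that some element of $T'$ lies between $j$ and $\lambda(j)$, and let $l$ be the largest such element. Then $j<l<\lambda(j)<\lambda(l)$, so \eqref{eq:nc} shows that $T'$ has no element in the interval $[\lambda(j),j+k]$. Taking $T'=T+k$ would give a contradiction, so every orbit is invariant under adding $k$. The same observation excludes $i_1<i_2<i_3<i_4<i_1+k$ with $i_1,i_3\in T$ and $i_2,i_4\in T'$: take for $j$ the largest element of $T$ below $i_2$. This proves (S3) for $\lambda$, and mirror symmetry gives it for $\mu$.
\end{proof}

Combining Propositions~\ref{prop:suff}, \ref{prop:cons} and~\ref{prop:nec}, we obtain the main theorem.

\begin{thm}\label{thm:main}
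Let $(Q,W)$ be a connected planar quiver with potential which has at least one arrow and whose strands are simple. Then $(Q,W)$ is self-injective if and only if $Q$ is a consistent dimer model which is $k$-symmetric for some $k$. In this case the rotation $\rho$ is a Nakayama automorphism, and the Jacobian algebra has a basis consisting of the paths $[x,y]$ with $x\leq y\leq\rho x$.
\end{thm}

\begin{cor}\label{cor:post}
Let $D$ be a reduced Postnikov diagram with an arbitrary strand permutation, and let $(\underline Q,\underline W)$ be obtained from its quiver with potential by deleting the boundary vertices. Then $(\underline Q,\underline W)$ is self-injective if and only if each connected component of $\underline Q$ is a single vertex or a $k$-symmetric dimer model for some $k$.
\end{cor}

\begin{proof}
The components of $\underline Q$ are planar quivers with potential. Their strands are segments of strands of $D$, so they are simple.
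\end{proof}

Here $k$ and $n$ refer to the boundary of the component, and not to that of $D$.

\begin{cor}
If $(Q,W)$ as in Theorem~\ref{thm:main} is self-injective, then every arrow lies in a cut. Its truncated Jacobian algebras are 2-representation finite and are iterated 2-APR tilts of each other.
\end{cor}

\begin{proof}
The arrows which raise a given function $h_v$ form a cut. Every arrow raises some $h_v$, by Lemma~\ref{lem:basic}(1). Now apply \cite[Theorems 3.11 and 9.2]{HI11}.
\end{proof}

\section{Types of symmetric diagrams}\label{sec:types}

Let $Q$ be a $k$-symmetric dimer model, possibly with faces of length two. Put
\[
g=\gcd(k,n),\qquad w_1=k/g,\qquad w_2=(n-k)/g,\qquad N=w_1+w_2,
\]
so that $\rho$ has order $N$ on $Q$. Let $l_1$ and $l_2$ be the numbers of orbits of $\lambda$ and $\mu$, and put $d=w_2l_1+w_1l_2$. We call $(w_1,w_2;d)$ the \emph{type} of $Q$.

\begin{prop}\label{prop:count}
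We have $\rho^N=u^{d-N}$ on $P$, and $|Q_0|=(d-w_1)(d-w_2)/w_1w_2$.
\end{prop}

\begin{proof}
The orientations of the $\beta_j$ are $g$-periodic. Let $\alpha$ be the number of counterclockwise ones in a period. Each orbit of $\lambda$ or $\mu$ which does not contain a given integer jumps over it exactly once. Counting the strands accordingly gives
\begin{equation}\label{eq:m}
\nu(0,k)=w_1\alpha-(l_1-1),\qquad m:=\nu(0,n)=N\alpha-(l_1-1)+(l_2-1).
\end{equation}
Since $Nk=w_1n$, formula \eqref{eq:nu} shows that $\rho^N$ is the power of $u$ with exponent $w_1m-N\nu(0,k)=d-N$.

Fix $v\in P$ and put $\deg x=\frac1N\sum_{i=0}^{N-1}h_v(\rho^ix)$. This gives a $\rho$-invariant grading of paths in which faces have degree $1$, and in which $L_i$ and $R_i$ have degree $(d-N)/N$. We compute in two ways the sum
\[
S=\sum_{j\in\Z/n\Z}\bigl(\deg\pi_{j,\lambda(j)}+\deg\pi_{j,\mu(j)}\bigr).
\]
The paths occurring in it are the boundary arrows and the borders, once each. The border of a strand has degree $\sum_i(\frac12-\deg a_i)$, and each arrow occurs twice among all strands. Hence
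\[
S=|Q_1|-2\sum_{a\in Q_1}\deg a+\sum_{j\in\Z/n\Z}\deg\beta_j=|Q_1|-\#\{\text{faces}\}=|Q_0|-1.
\]
On the other hand $\deg\pi_{j,\lambda(j)}$ is $g$-periodic in $j$, and its sum over $k$ consecutive values is $l_1(d-N)/N$. Together with the mirror statement this gives $S=(d-N)(l_1/w_1+l_2/w_2)=(d-N)d/w_1w_2$.
\end{proof}

\begin{thm}\label{thm:types}
Let $w_1,w_2$ be coprime positive integers and let $N=w_1+w_2$. There is a connected self-injective planar quiver with potential with simple strands and of type $(w_1,w_2;d)$ if and only if $d>N$ and
\begin{equation}\label{eq:cong}
d\equiv0\text{ or }w_2 \pmod{w_1},\qquad d\equiv0\text{ or }w_1\pmod{w_2},\qquad d\equiv0\text{ or }\pm w_1\pmod N.
\end{equation}
\end{thm}

\begin{proof}
\emph{Necessity.} We have $d>N$ because $\rho^N$ is a positive power of $u$. The partition of $\Z/k\Z$ in (S3) is invariant under a rotation of order $w_1$. Drawn on a circle, its blocks have disjoint convex hulls, and the hull of a block with nontrivial stabiliser contains the centre. So there is at most one such block, and $l_1\equiv0$ or $1\pmod{w_1}$. This gives the first congruence, and the second is its mirror image.

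The number of strands which a vertex is not under does not change along arrows, so it equals $m$. For the centre of a face this number is $m\pm1$. By Brouwer's theorem $\rho$ fixes a vertex or a face, and all its orbits on strands have size $N$. So $m\equiv0$ or $\pm1\pmod N$. Since $d\equiv w_1(l_2-l_1)\equiv w_1m\pmod N$, this is equivalent to the third congruence.

\emph{Sufficiency: the permutation.} Write $d=Gw_1w_2+\epsilon_1w_2+\epsilon_2w_1$ with $\epsilon_i\in\{0,1\}$. Then $G\geq1$ because $d>N$. If $\epsilon_1=\epsilon_2=0$, then $G\geq2$. Indeed, for $d=w_1w_2$ the third congruence forces $w_1=1$ or $w_2=1$, and then $d<N$. In all cases we can therefore write $d=w_2l_1+w_1l_2$ with $l_i\geq1$ and $l_i\equiv\epsilon_i\pmod{w_i}$.

Put $\alpha_i=0$ if $l_i=1$, and $\alpha_i=\lceil l_i/w_i\rceil$ otherwise. Let $g=\alpha_1+\alpha_2$, $k=gw_1$ and $n=gN$; then $n\geq3$. Choose $g$-periodic orientations for the $\beta_j$, with $\alpha_1$ counterclockwise and $\alpha_2$ clockwise arrows in each period.

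If $l_1=1$, take the partition of $\Z/k\Z$ with one block. Otherwise the counterclockwise arrows cut $\Z/k\Z$ into $w_1\alpha_1$ intervals. Take these as blocks, and if $w_1\nmid l_1$ merge one orbit of them under $j\mapsto j+g$ into a single block. This is a $g$-invariant noncrossing partition with $l_1$ blocks, in which $j$ and $j+1$ share a block exactly when $\beta_j$ is clockwise. Treat $\Z/(n-k)\Z$ in the mirror way.

These partitions define $\lambda$ and $\mu$, and hence a bijection $f$ satisfying (S2), (S3) and $f(j+g)=f(j)+g$. By \eqref{eq:m} and the third congruence, the average $n-m$ of $f(j)-j$ is congruent to $0$ or $\pm1$ modulo $N$.

\emph{Sufficiency: the diagram.} We claim that every bijection $f$ with $j\leq f(j)\leq j+gN$, with $f(j+g)=f(j)+g$ and with such an average is the bounded affine permutation of a reduced plabic graph invariant under rotation by $g$ steps. Following \cite{Fra20}, we use induction on $g$, and for fixed $g$ descending induction on the number of inversions.
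\begin{itemize}
\item If $g=1$, then $f(j)-j\in\{0,1,N-1,N\}$, and we take lollipops or a star.
\item If $f(j)\in\{j,j+gN\}$ for some $j$, remove the orbit of $j$ and put it back as lollipops. The removal changes the average by $0$ or $N$.
\item Otherwise there is $j$ with $f(j)<f(j+1)$. Exchange these two values, and their translates by multiples of $g$. The new permutation is bounded and has more inversions. Adding $N$ disjoint bridges to its graph gives a reduced graph for $f$, by \cite[Lemma 8.2]{MS17}.
\end{itemize}

For our $f$ the graph is connected. Otherwise the boundary points of some component would form a proper interval. This interval is disjoint from its rotations, so it has at most $g$ points. A cycle of $f$ inside it would contain both a step $f(j)-j<g\leq k$ and a step $f(j)-j>n-g\geq k$, contradicting (S2) and \eqref{eq:short}.

Insert bivalent nodes symmetrically, so that the graph is bipartite and the boundary arrows of its dual quiver have the chosen orientations. With the strands oriented from $f(j)$ to $j$, this dual is a $k$-symmetric dimer model of type $(w_1,w_2;d)$. Its algebra $\Lambda$ is self-injective by Proposition~\ref{prop:suff}.

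\emph{Sufficiency: removing faces of length two.} Those with two interior arrows are removed by untwisting. Each remaining one consists of a boundary arrow $\beta$ and an interior arrow $a$. In $\Lambda$ we have $a=0$ and $\beta=p_a$, so we may delete both arrows and the two faces containing $a$. These operations commute with $\rho$. They change neither the set of vertices nor $\Lambda$, and they keep the strands simple.

Each component of the resulting planar quiver with potential is stable under the Nakayama permutation $\rho$. It is not a single vertex, because $d>N$ implies $\rho x\neq x$ for all $x\in P$. By Lemma~\ref{lem:disk} its canvas is a disk, which must contain the unique fixed point of the rotation $\rho$. So there is only one component. It has the same rotation angle and the same number of vertices as before, hence the same type.
\end{proof}

\begin{rmk}\label{rmk:uniform}
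The first two congruences in \eqref{eq:cong} say that $d$ is the degree of a polynomial $x^{\epsilon_2}y^{\epsilon_1}\prod_{i=1}^G(x^{w_2}-c_iy^{w_1})$, where $x$ and $y$ have weights $w_1$ and $w_2$. For generic $c_i$ it has an isolated singularity, whose Milnor number is $|Q_0|$ by \cite{MO70}.

A symmetric uniform diagram with parameters $(gw_1,gN)$ has $(gw_1-1)(gw_2-1)$ interior regions, so it gives $d=gw_1w_2$. For such $d$ the third congruence reads $gw_1\equiv0,\pm1\pmod N$, which is the condition of \cite{PTZ18}. Types with $w_1w_2\nmid d$ do not arise from uniform diagrams.
\end{rmk}

\section{Examples}\label{sec:ex}

\begin{ex}
The counterclockwise $n$-gon has $\lambda(j)=j+2$ and $\mu(j)=j-1$, so it is $2$-symmetric.

Consider next the triangle of \cite[\S9.2]{HI11} with $s$ counterclockwise arrows on each side and a corner at $0$. Here $n=3s$ and $k=2s$. The map $\mu$ has one orbit, and the orbits of $\lambda$ are the sets $\{j,-j\}+2s\Z$. The type is $(2,1;s+3)$. For even $s$ these are the triangles which, as noted in \cite{Pas17}, do not come from $(k,3k)$-diagrams.
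\end{ex}

\begin{ex}
Take the whole quiver, boundary vertices included, of a uniform Postnikov diagram with $f(j)=j+k-1$, where $1<k<n$. Make all boundary arrows counterclockwise by adding faces of length two where necessary. Then $\lambda(j)=j+k$ and $\mu(j)=j-1$. So $\Lambda$ is self-injective whenever the diagram is invariant under rotation by $k$ steps, which is one step more than the displacement of its strands.
\end{ex}

\begin{ex}
The types $(2,3;15)$ and $(2,3;17)$ satisfy \eqref{eq:cong}. They give self-injective planar quivers with potential with $26$ and $35$ vertices, and with Nakayama permutation of order $5$. Uniform diagrams with this order have $(g-1)(4g-1)$ or $(2g-1)(3g-1)$ interior regions, and polygons with this order have $5$ or $10$ vertices. Triangles and square grids have order $3$ and $2$. Mutation along Nakayama orbits preserves both the order and the number of vertices, so the two examples are not obtained in this way from any quiver in \cite[\S9]{HI11} or \cite{Pas17}.
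\end{ex}

\begin{ex}\label{ex:closed}
The assumption on strands cannot be dropped from Theorem~\ref{thm:main}. Take the triangle with $s=4$. Its vertices are the triples of nonnegative integers with sum $4$, and its arrows add $(-1,1,0)$, $(0,-1,1)$ or $(1,0,-1)$. The vertices $220$, $022$ and $202$ form a Nakayama orbit without arrows between them. Mutating at all three gives a self-injective quiver with potential, by \cite[Theorem 4.2]{HI11}.

These are planar mutations in the sense of \cite[\S9]{HI11}. The faces of the result are six triangles, the hexagon
\[
211\to220\to121\to022\to112\to202\to211,
\]
the pentagon $202\to211\to220\to310\to301\to202$, and the two rotations of this pentagon. Each pentagon shares two consecutive arrows with the hexagon. Hence the six arrows of the hexagon form a closed strand, and this self-injective dimer model is not consistent.
\end{ex}

\end{document}
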